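\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dist}{dist}
\newcommand{\CC}[1]{\overrightarrow{C}_{\!#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Sharp length thresholds in the generalized Tur\'an problem\\ for directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\CC{k},\CC{\ell})$ be the largest number of directed $k$-cycles in an $n$-vertex oriented graph with no directed $\ell$-cycle. For $k\nmid\ell$, Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk found an asymptotic formula for this number, assuming $\ell\ge 2(k-1)^2$ or $\ell>33k^2$ according to the extremal construction. We prove the formula for all $\ell\ge (k-1)^2/2$, which is best possible for every prime $k\ge5$. We also prove it for all $\ell\ge 2000\,dk/\ln(2k/d)$, where $d$ is the least divisor of $k$ that exceeds $2$ and does not divide $\ell$. Matching constructions show that this gives the order of magnitude of the threshold for almost all $k$.
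\end{abstract}

\section{Introduction}

Tur\'an's theorem~\cite{turan} gives the largest number of edges in a graph with no clique of a given size. The \emph{generalized Tur\'an problem}~\cite{alonshikhelman} asks instead for the largest number $\ex(n,H,F)$ of copies of $H$ in an $F$-free graph on $n$ vertices. Much of the work on it concerns pairs of cycles. For example, the pentagon conjecture of Erd\H{o}s was settled in~\cite{grzesik,hatami}, and orders of magnitude for pairs of cycles were found in~\cite{gishboliner}.

Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk~\cite{main} studied the oriented version $\ex(n,\CC{k},\CC{\ell})$, in which both cycles are directed. For distinct $k,\ell\ge3$, they showed that it has order $n^{k-1}$ if $k\mid\ell$ and order $n^k$ otherwise. In the first case, Li and Wang~\cite{liwang} recently found the leading constant for $k=3$. This paper is about the second case, called the \emph{dense setting}.

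Suppose that $k\nmid\ell$, and let $d$ be the least divisor of $k$ that exceeds $2$ and does not divide $\ell$. Call the pair $(k,\ell)$ \emph{bipartite} if $k$ is even, $\ell$ is odd and $d\ge5$, and \emph{cyclic} otherwise. The expected extremal graph is a balanced blow-up of $\CC{d}$ for a cyclic pair, and a randomly oriented balanced complete bipartite graph for a bipartite pair. These graphs give the lower bound in the formula
\begin{equation}\label{eq:formula}
\ex(n,\CC{k},\CC{\ell})=\frac{\gamma}{k}\,n^k+o(n^k),\qquad\text{where }\
\gamma=\begin{cases} d^{1-k} & \text{if $(k,\ell)$ is cyclic,}\\ 2\cdot4^{-k} & \text{if $(k,\ell)$ is bipartite.}\end{cases}
\end{equation}
The main results of~\cite{main} in the dense setting (Theorems 8 and 11 there) establish \eqref{eq:formula} for cyclic pairs with $\ell\ge2(k-1)^2$ and for bipartite pairs with $\ell>33k^2$. As far as we know, these ranges have not been extended. Examples in~\cite{main} with $k\le5$ show that some condition on $\ell$ is needed. Our aim is to find out how large $\ell$ has to be.

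In Section~\ref{sec:dense} we prove \eqref{eq:formula} whenever
\[
\ell\ \ge\ \min\left\{\frac{(k-1)^2}{2},\ \ 2qk,\ \ \frac{2000\,qk}{\ln(2k/q)}\right\},
\]
where $q=d$ for cyclic pairs and $q=5$ for bipartite pairs (Theorem~\ref{thm:main}). Thus, for all bipartite pairs and whenever $d$ is bounded, the quadratic condition is replaced by one of order $k/\ln k$. In particular, the forbidden cycle may be much shorter than the counted one.

In Section~\ref{sec:short} we show that the first and the third bound are sharp. For every prime $k\ge5$ the formula fails at $\ell=(k-1)^2/2-1$. For almost all $k$, the largest $\ell$ at which it fails has order $Qk/\ln(2k/Q)$, where $Q$ is the largest prime power dividing $k$.

Finally, in Section~\ref{sec:directed} we obtain the same ranges of $\ell$ for directed graphs.

For cyclic pairs, the proof in~\cite{main} bounds the number of neighbors that a vertex can have on a $k$-cycle. We instead pass to an optimally weighted graph and show that its period cannot divide~$\ell$. This treats both kinds of pairs at once. Closed walks are combined by means of the Frobenius coin problem, as in~\cite{main}. Using the coin problem together with a bound on distances is an idea from the work on degree conditions forcing directed cycles, see~\cite{grzesikvolec,outdegree}.

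\subsection{Preliminaries}

A \emph{digraph} has no loops or parallel arcs, but may contain a \emph{digon}, that is, two opposite arcs. An \emph{oriented graph} is a digraph without digons. All walks and cycles are directed, and an \emph{$i$-walk} is a walk with $i$ arcs. We regard a closed $k$-walk as a sequence $(v_0,\dots,v_{k-1})$ with a distinguished starting vertex. A \emph{blow-up} of a digraph replaces each vertex by an independent set, called a \emph{blob}, and each arc by all arcs from one blob to the other. The terms $o(n^j)$ refer to $n\to\infty$ with $k$ and $\ell$ fixed.

The \emph{period} $p$ of a strongly connected digraph is the greatest common divisor of the lengths of its closed walks. We use the standard fact that $g\mid p$ if and only if there is a map from the vertex set to $\Z_g$ that increases by $1$ along every arc.

We take two tools from~\cite{main}. The first is a standard consequence of the directed regularity lemma~\cite{alonshapira}, see \cite[Observation 1 and Section 5]{main}.

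\begin{obs}\label{obs:removal}
In an $n$-vertex digraph with no $\CC{\ell}$, all closed $\ell$-walks can be destroyed by deleting $o(n^2)$ arcs.
\end{obs}

\begin{lemma}[{\cite[Lemmas 9 and 13]{main}}]\label{lem:bipartite}
A bipartite oriented graph on $n$ vertices has at most $\frac nk\left(\frac n4\right)^{k-1}$ copies of $\CC{k}$ if $4\mid k$, and at most $\frac2k\left(\frac n4\right)^k$ copies if $k\equiv2\pmod 4$.
\end{lemma}

The first bound is the case of \cite[Lemma 9]{main} in which each vertex has at most $k/2$ neighbors on each $k$-cycle. The second is stated in~\cite{main} for orientations of complete bipartite graphs, and extends by adding arcs.

We also need two results from additive number theory.

\begin{theorem}[Erd\H{o}s and Graham~\cite{erdosgraham}]\label{thm:eg}
Let $0<a_1<\dots<a_m$, $m\ge2$, be integers with greatest common divisor $1$. Every integer greater than $2a_{m-1}\lfloor a_m/m\rfloor-a_m$ is a non-negative integer combination of $a_1,\dots,a_m$.
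\end{theorem}

\begin{cor}\label{cor:eg}
Let $A\subseteq\{1,\dots,M\}$ be non-empty and $g=\gcd A$. Every multiple of $g$ greater than $\frac{2M^2}{g|A|}-M$ is a non-negative integer combination of elements of $A$.
\end{cor}

\begin{proof}
This is clear if $|A|=1$. Otherwise, Theorem~\ref{thm:eg} applied to $A/g$ gives the statement for $M=\max A$. The bound is increasing in $M$ for $M\ge\max A$, because $\max A\ge g|A|$.
\end{proof}

\begin{theorem}[Kneser~\cite{kneser}]\label{thm:kneser}
If $B_1,\dots,B_m\subseteq\Z_k$ are non-empty and $H$ is the stabilizer of $B=B_1+\dots+B_m$, then $|B|\ge\sum_i|B_i|-(m-1)|H|$.
\end{theorem}

We apply it in the same way as Grzesik and Volec~\cite[Section 2.2]{grzesikvolec}.

\begin{cor}\label{cor:kneser}
If $B_1,\dots,B_m\subseteq\Z_k$ all contain $0$ and $\sum_i(|B_i|-1)\ge k-1\ge1$, then $B_1+\dots+B_m$ contains a non-zero subgroup of $\Z_k$.
\end{cor}

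\begin{proof}
The sum contains $0$, and hence its own stabilizer. If the stabilizer is trivial, then the sum is $\Z_k$ by Theorem~\ref{thm:kneser}.
\end{proof}

\section{The dense setting}\label{sec:dense}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $k,\ell\ge3$ and $k\nmid\ell$. Put $q=d$ if $(k,\ell)$ is cyclic and $q=5$ if it is bipartite. Then \eqref{eq:formula} holds under each of the following conditions:
\begin{enumerate}[label=\alph*\textnormal{)}]
\item $\ell\ge (k-1)^2/2$,
\item $\ell\ge 2qk$,
\item $\ell\ge 2000\,qk/\ln(2k/q)$.
\end{enumerate}
\end{theorem}

A bipartite pair has $k\equiv2\pmod4$ and $k\ge6$, so that $2\cdot4^{-k}\ge5^{1-k}$. Hence we always have $q\le d\le k$ and $\gamma\ge q^{1-k}$.

We first reduce the theorem to a statement about weighted digraphs. A \emph{weighting} of a digraph $R$ is a function $x\colon V(R)\to[0,1]$ with sum $1$. Write $x(U)=\sum_{u\in U}x(u)$ and
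\[
T(R,x)=\sum_{(v_0,\dots,v_{k-1})}x(v_0)\cdots x(v_{k-1}),
\]
where the sum runs over all closed $k$-walks. An $n$-vertex blow-up of $R$ with blob sizes $x(v)n+O(1)$ has $T(R,x)n^k/k+o(n^k)$ copies of $\CC{k}$.

\begin{defn}\label{def:critical}
Let $k,\ell\ge3$ and $2\le q\le k$ be integers. A digraph $R$ with a weighting $x$ is \emph{$(k,\ell,q)$-critical} if
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item every arc lies on a closed $k$-walk, and every two vertices lie on a common closed $k$-walk,
\item $x$ is positive and maximizes $T(R,\cdot)$, and $T(R,x)>q^{1-k}$,
\item the period of $R$ divides $\ell$, but $R$ has no closed $\ell$-walk.
\end{enumerate}
\end{defn}

Property (i) comes from the usual symmetrization for Lagrangians~\cite{motzkinstraus,franklrodl}, a version of which is used in~\cite{main} for $k=5$.

\begin{lemma}\label{lem:reduction}
Let $k,\ell,q$ be as in Theorem~\ref{thm:main}. If \eqref{eq:formula} fails, then a $(k,\ell,q)$-critical digraph exists.
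\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:formula} always holds, and deleting $o(n^2)$ arcs destroys $o(n^k)$ copies of $\CC{k}$. So, by Observation~\ref{obs:removal}, some oriented graph $G$ with no closed $\ell$-walk has more than $\gamma|V(G)|^k/k$ copies of $\CC{k}$. Among the weightings maximizing $T(G,\cdot)$, choose $x$ with the smallest support. Comparison with the uniform weighting gives $T(G,x)>\gamma$. Let $R$ be the union of all closed $k$-walks inside the support of $x$.

Suppose that two vertices $u,v$ of the support lie on no common closed $k$-walk of $R$. Change their weights to $x(u)+t$ and $x(v)-t$. No non-zero term of $T$ involves both vertices, so $T$ is a convex function of $t\in[-x(u),x(v)]$. One of the endpoints then gives a maximizer with smaller support, a contradiction. Thus $V(R)$ is the support of $x$, and (i) and (ii) hold with $T(R,x)>\gamma$.

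The period $p$ of $R$ divides $k$. Suppose that $p\nmid\ell$. Partition $V(R)$ into sets $V_i$, $i\in\Z_p$, so that all arcs go from $V_i$ to $V_{i+1}$. By the AM-GM inequality,
\begin{equation}\label{eq:period}
T(R,x)\le p\prod_{i\in\Z_p}x(V_i)^{k/p}\le p^{1-k}.
\end{equation}
If $p\ge3$, then $p\ge d\ge q$, and so $T(R,x)\le\gamma$. If $p=2$, then $k$ is even, $\ell$ is odd, and Lemma~\ref{lem:bipartite} applies to blow-ups of $R$. For $4\mid k$ we have $d\le4$ and get $T(R,x)\le4^{1-k}\le\gamma$. For $4\nmid k$, either $d=3$ or the pair is bipartite, and we get $T(R,x)\le2\cdot4^{-k}\le\gamma$. Each case is a contradiction, which proves (iii).
\end{proof}

In the rest of this section, $(R,x)$ is a $(k,\ell,q)$-critical digraph for arbitrary parameters as in Definition~\ref{def:critical}. Digons are allowed. We write $p$ for its period and $T=T(R,x)$. Note that $k\nmid\ell$, and therefore $p$ is a proper divisor of $k$.

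Let $t_v$ be the sum of $x(v_1)\cdots x(v_{k-1})$ over the closed $k$-walks with $v_0=v$. Then $\partial T/\partial x(v)=kt_v$ and $\sum_v x(v)t_v=T$. At a positive maximizer all partial derivatives are equal, so
\begin{equation}\label{eq:tv}
t_v=T\quad\text{for every vertex }v.
\end{equation}

Let $S_v$ be the set of lengths of closed walks through $v$, including $0$. It is closed under addition, contains $k$, and does not contain $\ell$. Put
\[
\Sigma_v=\{\sigma\in S_v: 3k-\sigma\in S_v\}.
\]
Let $I(v,u)$ be the set of $i\in\{1,\dots,k-1\}$ such that some closed $k$-walk has $v_0=v$ and $v_i=u$. Going to $u$ along one such walk and returning along another shows that
\begin{equation}\label{eq:switch}
k+i-j\in S_v\quad\text{for all }i,j\in I(v,u).
\end{equation}

\begin{lemma}\label{lem:many}
For every vertex $v$ there is a vertex $u$ with $|I(v,u)|\ge k/q$.
\end{lemma}

\begin{proof}
Let $L_i=\{u:i\in I(v,u)\}$ and $m=\max_u|I(v,u)|$, so that $\sum_i x(L_i)\le m$. By \eqref{eq:tv} and the AM-GM inequality,
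\[
q^{1-k}<t_v\le\prod_{i=1}^{k-1}x(L_i)\le\left(\frac m{k-1}\right)^{k-1}.
\]
Hence the integer $qm$ is greater than $k-1$.
\end{proof}

\begin{lemma}\label{lem:residues}
Let $v$ be a vertex and $g$ a divisor of $k$.
\begin{enumerate}[label=\alph*\textnormal{)}]
\item If a subgroup $H$ of $\Z_g$ is generated by some elements of $\Sigma_v$, then every element of $H$ is the residue of an element of $S_v$ not exceeding $\frac34k|H|$.
\item There is $\rho\in S_v$ with $\rho\equiv\ell\pmod g$ and $\rho\le\frac34kg$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \textit{a}), add the generators one at a time, skipping those that do not enlarge the subgroup. Suppose that $\sigma$ enlarges the current subgroup $H'$ by a factor $m\ge2$. Each coset of $H'$ in the new subgroup contains the residues of both $j\sigma$ and $(m-j)(3k-\sigma)$ for some $0\le j<m$. These two numbers lie in $S_v$, and their product is at most $(m/2)^2(3k/2)^2$. So one of them is at most $\frac34km$. The successive factors $m$ are at least $2$ and have product $|H|$, hence their sum is at most $|H|$. Adding up suitable coset representatives proves \textit{a}).

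For \textit{b}), it is enough to show that $\gcd\Sigma_v$ divides $p$, since then $\ell$ lies in the subgroup of $\Z_g$ generated by $\Sigma_v$. Put $\varphi(v)=0$, and choose $\varphi(u)\in I(v,u)$ for each $u\ne v$. For every arc $uu'$ there is a $(k-1)$-walk from $u'$ to $u$. Thus $S_v$ contains both
\[
\varphi(u)+1+(k-\varphi(u'))\qquad\text{and}\qquad \varphi(u')+(k-1)+(k-\varphi(u)).
\]
These numbers add up to $3k$, so they lie in $\Sigma_v$. As $k\in\Sigma_v$, the map $\varphi$ increases by $1$ modulo $\gcd\Sigma_v$ along every arc, as required.
\end{proof}

\subsection{The quadratic bound}

Part \textit{a}) of Theorem~\ref{thm:main} will follow from the next lemma.

\begin{lemma}\label{lem:quadratic}
Let $k\ge5$ and $\ell\ge(k-1)^2/2$. If $q<k$, or if every proper divisor of $k$ divides $\ell$, then there is no $(k,\ell,q)$-critical digraph.
\end{lemma}

\begin{proof}
Suppose that $(R,x)$ is one. The first step rests on the coin problem for a three-term arithmetic progression, solved by Roberts~\cite{roberts}. We include the short estimate that we need.

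\begin{clm}\label{clm:progression}
No set $S_v$ contains both $k-s$ and $k+s$ with $1\le s\le k-1$.
\end{clm}

\begin{proof}
Assume otherwise, and put $a=k-s$ and $g=\gcd(k,s)=\gcd(a,s)$. Any multiple $N$ of $g$ is congruent modulo $a$ to $js$ for some $0\le j\le a/g-1$. The number $\lceil j/2\rceil a+js$ is a sum of copies of $k+s=a+2s$ and at most one copy of $k=a+s$, so it lies in $S_v$. It is at most
\[
\frac{a^2}{2g}+\left(\frac ag-1\right)s=\frac{k^2-s^2}{2g}-s.
\]
Since $a\in S_v$, $a+s=k$ and $s\ge g$, it follows that $N\in S_v$ whenever $N>\frac{k^2-g^2}{2g}-k$.

For $g=1$ this bound equals $(k-1)^2/2-1$, so $\ell\in S_v$, a contradiction. Otherwise $2\le g\le k/2$ and $k\ge6$. Take $\rho$ from Lemma~\ref{lem:residues}\textit{b}). As $\ell+k\ge(k^2+1)/2$, we obtain $\ell-\rho\in S_v$, and hence $\ell\in S_v$, provided that
\[
\frac{k^2}{2g}+\frac{(3k-2)g}{4}<\frac{k^2+1}{2}.
\]
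The left-hand side is convex in $g$. For $g=2$ and $g=k/2$ the inequality reads $k^2-6k+6>0$ and $k^2-6k+4>0$, respectively, and both hold for $k\ge6$.
\end{proof}

By \eqref{eq:switch} and Claim~\ref{clm:progression}, every set $I(v,u)$ has at most one element. Lemma~\ref{lem:many} then gives $q=k$. So every proper divisor of $k$ divides $\ell$, which means that every non-zero subgroup of $\Z_k$ contains $\ell$. Also $k\not\equiv2\pmod4$, because otherwise $2\mid\ell$ and $\frac k2\mid\ell$ would give $k\mid\ell$.

From now on, congruences are modulo $k$. Since $k^2/2<\ell+k$ and $k\in S_v$,
\begin{equation}\label{eq:budget}
\text{no element of $S_v$ that is at most $k^2/2$ is congruent to $\ell$.}
\end{equation}

\begin{clm}\label{clm:onepair}
For every vertex $v$ there is $a_v\in\{1,\dots,k-1\}$, coprime to $k$, such that each element of $\Sigma_v$ is congruent to $0$, $a_v$ or $-a_v$.
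\end{clm}

\begin{proof}
Every $\sigma\in\Sigma_v$ with $\sigma\not\equiv0$ is coprime to $k$. Otherwise it generates a non-zero subgroup of order at most $k/2$, and Lemma~\ref{lem:residues}\textit{a}) contradicts \eqref{eq:budget}.

Suppose that $\sigma,\tau\in\Sigma_v$ are coprime to $k$ and $\tau\not\equiv\pm\sigma$. By the symmetry of $\Sigma_v$, we may assume that $\sigma<\tau\le3k/2$. By Corollary~\ref{cor:kneser}, we contradict \eqref{eq:budget} if we find sets $B_1,\dots,B_m\subseteq S_v$, each containing $0$ and consisting of pairwise incongruent numbers, with
\[
\sum_i(|B_i|-1)\ge k-1\qquad\text{and}\qquad\sum_i\max B_i\le k^2/2.
\]
If $\tau<k$, take $\lfloor k/2\rfloor$ copies of $\{0,\sigma,\tau\}$. So let $\tau>k$, and put
\[
B=\begin{cases}\{0,\sigma,3k-\sigma,\tau,3k-\tau\}&\text{if }\sigma>k,\\ \{0,\sigma,2\sigma,\tau,3k-\tau\}&\text{if }\sigma<k.\end{cases}
\]
Then $B\subseteq S_v$ and $\max B<2k$. If the five listed numbers are pairwise incongruent, take $\lfloor k/4\rfloor$ copies of $B$, together with one copy of $\{0,\sigma,\tau\}$ when $k\equiv3\pmod 4$.

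The only remaining case is $\sigma<k$ and $\tau\equiv\pm2\sigma$. Then $k$ is odd, and $S_v$ contains a number $\mu<2k$ with $\mu\equiv-2\sigma$. Write $\ell\equiv-j\sigma$ with $1\le j\le k-1$. By \eqref{eq:budget}, we have $(k-j)\sigma>k^2/2$. This gives $\sigma>k/2$ and, as $\sigma\le k-1$, also $k-j>(k+1)/2$, that is, $j\le(k-3)/2$. Add up $\lfloor j/2\rfloor$ copies of $\mu$ and, if $j$ is odd, one copy of $3k-\sigma$. The result lies in $S_v$, is congruent to $\ell$, and is at most $jk+3k/2\le k^2/2$. This contradicts \eqref{eq:budget}.
\end{proof}

Every closed $k$-walk is a cycle, because $s\in I(v,v)$ would put both $k-s$ and $k+s$ in $S_v$. For $u\ne v$, let $\delta(u,v)$ be the unique element of $I(u,v)$. It is the distance from $u$ to $v$ along any $k$-cycle containing both vertices. In particular, $\delta(u,v)+\delta(v,u)=k$, and $\delta(u,v)=1$ exactly when $uv$ is an arc. For distinct vertices $w,u,v$, put
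\[
\pi(w,u,v)=\delta(w,u)+\delta(u,v)+\delta(v,w).
\]
Since $\pi(w,u,v)+\pi(w,v,u)=3k$, we have $\pi(w,u,v)\in\Sigma_w\cap\Sigma_u\cap\Sigma_v$. When $w$ is fixed, we write
\[
h(u,v)=\pi(w,u,v)-k=\delta(w,u)+\delta(u,v)-\delta(w,v).
\]

\begin{clm}\label{clm:metric}
For all distinct $w,u,v$ we have $k\le\pi(w,u,v)\le2k$.
\end{clm}

\begin{proof}
Fix $w$, and suppose that some arc $uv$ of $R-w$ has $h(u,v)=-s<0$. Take a $k$-cycle $v_0\dots v_{k-1}$ through this arc. It avoids $w$, as otherwise $h(u,v)=0$. The numbers $h_i=h(v_i,v_{i+1})$, $i\in\Z_k$, satisfy $|h_i|<k$ and $\sum_i h_i=k$. One of them is negative, so at least three are non-zero.

A sum of fewer than $k$ cyclically consecutive terms has the form $h(v_i,v_j)$, so it is congruent to $0$ or $\pm a_w$. As $2a_w\not\equiv0,\pm a_w$, the non-zero terms are alternately congruent to $-s$ and $s$ around the cycle. We have $k+h_i\in S_w$ for all $i$, so by Claim~\ref{clm:progression} no term equals $s$. Thus the terms congruent to $s$ equal $s-k$, while the equally many terms congruent to $-s$ are at most $k-s$. This gives $\sum_i h_i\le0$, a contradiction.

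Hence $\delta(w,v)\le\delta(w,u)+1$ for every arc $uv$ of $R-w$. By induction along a shortest path, $\delta(w,v)$ is the distance from $w$ to $v$ in $R$. This holds for every $w$, so the triangle inequality gives $\pi\ge k$ for all triples. Reversing a triple gives $\pi\le2k$.
\end{proof}

Fix a vertex $w$, and let $N=|V(R)|$. We now find two Hamilton cycles in $R$, each of which yields a long arithmetic progression in $S_w$.

\begin{clm}\label{clm:hamilton}
Let $a\in\{a_w,k-a_w\}$. Then $a$ divides $N-k$, and $S_w$ contains $k,k+a,k+2a,\dots,N$.
\end{clm}

\begin{proof}
Put $b=k-a$. Since $b$ is coprime to $k\ge5$, we have $a\ne b$ and $a\ne2b$. By Claims~\ref{clm:onepair} and~\ref{clm:metric}, $h$ takes values in $\{0,a,b,k\}$. Write $u\prec v$ if $h(u,v)\in\{0,a\}$. As $h(u,v)+h(v,u)=k$, this defines a tournament on $V(R)\setminus\{w\}$.

Suppose that $u\prec v\prec z\prec u$. Then $\pi(u,v,z)=h(u,v)+h(v,z)+h(z,u)=ja$, and $j\in\{2,3\}$ by Claim~\ref{clm:metric}. We may assume that $h(u,v)=a$. Now $\Sigma_u$ contains both $k+a$ and $ja$. By Claim~\ref{clm:onepair}, $k$ divides one of $j-1$, $j$, $j+1$, which is impossible for $k\ge5$. So $\prec$ is a linear order $u_1\prec\dots\prec u_{N-1}$.

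We show that $wu_1\dots u_{N-1}$ is a cycle of $R$. Suppose that $u\prec v$ and $uv$ is not an arc, and let $z$ follow $u$ on a $k$-cycle through $u$ and $v$. Then $z\neq w$, as otherwise $h(u,v)=k$. Hence $h(u,z)+h(z,v)=h(u,v)\in\{0,a\}$. Because $a\notin\{b,2b\}$, both summands lie in $\{0,a\}$, so $u\prec z\prec v$. Therefore each $u_iu_{i+1}$ is an arc. If $wu_1$ were not an arc, the vertex $z$ following $w$ on a $k$-cycle through $w$ and $u_1$ would have $h(z,u_1)=0$, that is, $z\prec u_1$. Symmetrically, $u_{N-1}w$ is an arc.

For $1\le j\le N-1$, the set $S_w$ contains
\[
\delta(w,u_1)+\sum_{i<j}\delta(u_i,u_{i+1})+\delta(u_j,w)=k+\sum_{i<j}h(u_i,u_{i+1}).
\]
These numbers start at $k$, end at $N$, and grow by $0$ or $a$ at each step.
\end{proof}

If $N=k$, then $\delta$ is the distance along a single spanning cycle, so $R=\CC{k}$ and $p=k$, which is false. Thus $N>k$. Apply Claim~\ref{clm:hamilton} to the coprime numbers $a=a_w$ and $b=k-a_w$. It gives $N\ge k+ab$, so $S_w$ contains $k+ia$ for $0\le i\le b$ and $k+ib\equiv-ia$ for $0\le i\le a$. These numbers cover all residues modulo $k$, and they are at most $k+k^2/4\le k^2/2$. This contradicts~\eqref{eq:budget}.
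\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}a\textnormal{)}]
For $k=3$ and $k=4$ the statement is contained in \cite[Theorems 21 and 25]{main}, which give \eqref{eq:formula} for these $k$ and all $\ell>k$ with $k\nmid\ell$. Let $k\ge5$. If $q=k$, then the pair is cyclic and $d=k\ge5$. So $k$ is odd or $\ell$ is even, and every proper divisor of $k$ divides $\ell$. Lemmas~\ref{lem:reduction} and~\ref{lem:quadratic} therefore apply in all cases.
\end{proof}

\subsection{The linear bound}

When $q$ is small, Lemma~\ref{lem:many} provides many closed walks of different lengths. The next lemma and Lemma~\ref{lem:reduction} prove part \textit{b}) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:linear}
If $\ell\ge2qk$, then there is no $(k,\ell,q)$-critical digraph.
\end{lemma}

\begin{proof}
Suppose that $(R,x)$ is one, and choose $I=I(v,u)$ with $|I|\ge k/q$. By \eqref{eq:switch}, the set $A=\{k+i-\max I:i\in I\}$ lies in $S_v\cap\{1,\dots,k\}$. It contains $k$, so $g=\gcd A$ divides $k$, and $g\le k/|A|\le q$. By Corollary~\ref{cor:eg}, $S_v$ contains all multiples of $g$ greater than $2qk/g-k$. Take $\rho$ from Lemma~\ref{lem:residues}\textit{b}). For $1\le g\le q$ we have $\frac{2q}g+\frac34g\le2q+\frac34$, and so
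\[
\ell-\rho\ge2qk-\tfrac34kg\ge\frac{2qk}{g}-\tfrac34k.
\]
Hence $\ell-\rho\in S_v$ and $\ell\in S_v$, a contradiction.
\end{proof}

\subsection{The sublinear bound}

To gain a logarithmic factor, we use closed walks whose lengths are comparable to the diameter rather than to $k$. A large diameter forces most closed $k$-walks through many sets of small weight, and this makes $T$ small. The next lemma and Lemma~\ref{lem:reduction} prove part \textit{c}) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:sublinear}
Let $\lambda=\ln(2k/q)$. If $\ell\ge2000\,qk/\lambda$, then there is no $(k,\ell,q)$-critical digraph.
\end{lemma}

\begin{proof}
Suppose that $(R,x)$ is one. Let $\dist(v,u)$ be the length of a shortest walk from $v$ to $u$, and let $D$ be its maximum over all pairs. Put $K=k-1$ and $\beta=18D/\ell$. By (i), we have $1\le D\le K$. Let $W_i(v)$ be the set of end vertices of the $i$-walks starting at $v$.

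\begin{clm}\label{clm:layers}
Every vertex $v$ satisfies $\sum_{i=1}^D x(W_i(v))\le\beta D$.
\end{clm}

\begin{proof}
Let $A=S_v\cap\{1,\dots,3D\}$, a non-empty set. For every arc $uu'$, the numbers $\dist(v,u)+1+\dist(u',v)$ and $\dist(v,u')+\dist(u',v)$ lie in $A\cup\{0\}$. So $\dist(v,\cdot)$ increases by $1$ modulo $\gcd A$ along every arc. Therefore $\gcd A$ divides $p$, and hence $\ell$. Since $\ell\notin S_v$, Corollary~\ref{cor:eg} gives $\ell\le18D^2/|A|$, that is, $|A|\le\beta D$. If $u\in W_i(v)$ with $1\le i\le D$, then $i+\dist(u,v)\in A$. Thus each vertex belongs to at most $|A|$ of the sets in the sum.
\end{proof}

\begin{clm}\label{clm:walks}
Let $J\subseteq\{1,\dots,K\}$ have size $r$, and let $U_i\subseteq V(R)$ for $i\in J$. For every vertex $v_0$, the sum of $x(v_1)\cdots x(v_K)$ over the walks $v_0v_1\dots v_K$ with $v_i\in U_i$ for all $i\in J$ is at most
\[
e^{D+r}\beta^{K-r}\prod_{i\in J}x(U_i).
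\]
\end{clm}

\begin{proof}
Split $\{1,\dots,K\}$ into $\lceil K/D\rceil$ intervals of size at most $D$. Consider an interval that starts at $j+1$ and has $b$ indices outside $J$, and fix $v_j$. For an index $i$ of this interval, we use only that $v_i\in U_i$ if $i\in J$, and that $v_i\in W_{i-j}(v_j)$ otherwise. By Claim~\ref{clm:layers} and the AM-GM inequality, the indices outside $J$ contribute a factor of at most $(\beta D/b)^b\le\beta^be^{D-b}$, where the left-hand side is $1$ for $b=0$. This bound does not depend on $v_j$, so we may multiply over all intervals. The numbers $b$ add up to $K-r$, and the numbers $D-b$ add up to at most $D+r$.
\end{proof}

Put $y=\beta q$. Claim~\ref{clm:walks} with $J=\emptyset$, together with \eqref{eq:tv}, gives $q^{-K}<T\le(e\beta)^K$. Hence $y>1/e$. As $\lambda\le k$, we get $D=\frac{y\ell}{18q}\ge111\,yk/\lambda>40$. In particular $k>40$, and $r=\lfloor D/3\rfloor$ satisfies
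\begin{equation}\label{eq:r}
r\ge D/4\ge27\,yk/\lambda.
\end{equation}

\begin{clm}\label{clm:slow}
We have $T\le(30\beta)^K(\beta r)^{-r}$.
\end{clm}

\begin{proof}
Choose $v,u$ with $\dist(v,u)=D$, and let
\[
X=\{z:\dist(v,z)\le r\},\qquad Y=\{z:\dist(z,u)\le r\}.
\]
A closed $k$-walk starting at $v$ has $v_1,\dots,v_r\in X$, and one starting at $u$ has $v_{k-r},\dots,v_{k-1}\in Y$. So if $x(X)\le1/r$ or $x(Y)\le1/r$, then \eqref{eq:tv} and Claim~\ref{clm:walks} give $T\le e^{2K}\beta^{K-r}r^{-r}$, which is enough.

Assume that both sets have weight greater than $1/r$. Restricting $x$ to the complement of $X$ and rescaling cannot increase $T$. Hence the closed $k$-walks avoiding $X$ contribute at most $(1-1/r)^kT\le e^{-3}T$ to $T$, and the same holds for $Y$. The closed $k$-walks meeting both sets thus contribute at least $T/2$. By rotation, those that start in $X$ and meet $Y$ contribute at least $T/(2k)$.

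Let $V_j=\{z:\dist(v,z)=j\}$. Every vertex of $Y$ is at distance at least $D-r\ge2r$ from $v$, and this distance grows by at most $1$ along an arc. So a walk from $X$ to $Y$ visits $V_{r+1},\dots,V_{2r}$, with the first visits in this order. There are at most $2^K$ choices for the set $J$ of the times of these first visits. The sets $V_j$ are disjoint, so $\prod_{j=r+1}^{2r}x(V_j)\le r^{-r}$. Applying Claim~\ref{clm:walks} to each $J$ and each starting vertex yields
\[
\frac T{2k}\le2^Ke^{2K}\beta^{K-r}r^{-r}.
\]
The claim follows because $2k\le2^K$ and $4e^2<30$.
\end{proof}

Since $T>q^{-K}$, Claim~\ref{clm:slow} and the inequality $\ln z\le z/e$ give
\[
r\ln(\beta r)\le K\ln(30y)<12\,yk.
\]
On the other hand, by \eqref{eq:r}, $y>1/e$ and $e^{\lambda/2}\ge\lambda$, we have
\[
\beta r=\frac{yr}{q}\ge\frac{27y^2}{2}\cdot\frac{e^\lambda}{\lambda}\ge e^{\lambda/2}.
\]
Therefore $r\ln(\beta r)\ge r\lambda/2\ge13\,yk$, a contradiction.
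\end{proof}

\section{Short forbidden cycles}\label{sec:short}

We now show that conditions \textit{a}) and \textit{c}) of Theorem~\ref{thm:main} are sharp, the latter up to the constant factor.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that \eqref{eq:formula} fails in each of the following cases:
\begin{enumerate}[label=\alph*\textnormal{)}]
\item $k\ge5$ is prime and $\ell=(k-1)^2/2-1$,
\item $3\nmid k\ell$ and $4\le\ell\le k/(6\ln k)$,
\item the largest prime power $Q$ dividing $k$ is at least $C\ln k$, and $\ell$ is a suitable integer with $k\nmid\ell$, $q=d=Q$ and $\ell\ge\frac{Qk}{768\ln(2k/Q)}$.
\end{enumerate}
\end{theorem}

Part \textit{a}) extends the construction for $\ex(n,\CC{5},\CC{7})$ in \cite[Theorem 29]{main}. For the other two parts, we attach a long detour to a blow-up of a short cycle.

\begin{lemma}\label{lem:detour}
Let $m\ge3$, $3\le a\le k$ and $a\equiv k\pmod m$. If $\ell$ is not a non-negative integer combination of $m$ and $a$, then
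\[
\ex(n,\CC{k},\CC{\ell})\ge\left(\frac m{ek}\right)^{a-1}\left(\frac nm\right)^k-o(n^k).
\]
\end{lemma}

\begin{proof}
Glue $\CC{m}$ and $\CC{a}$ at one vertex. The resulting oriented graph has no closed $\ell$-walk. Blow up each vertex of $\CC{m}$ to size $\frac{k-a+1}{km}n$ and each of the other $a-1$ vertices to size $n/k$, up to rounding. The number of $k$-cycles going once around $\CC{a}$ and $(k-a)/m$ times around $\CC{m}$ is
\[
\left(\frac nk\right)^{a-1}\left(\frac{k-a+1}{k}\cdot\frac nm\right)^{k-a+1}+o(n^k).
\]
It remains to note that $\left(\frac{k-a+1}k\right)^{k-a+1}\ge e^{-(a-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Observe that $\gamma/k\le d^{-k}$ for cyclic pairs and $\gamma/k\le4^{-k}$ for bipartite pairs.

\paragraph{Part \textit{a}).}
Since $2\ell\equiv-1\pmod k$, we have $k\nmid\ell$ and $d=k$. Take a blow-up of $\CC{k-1}$ with two blobs of size $\frac{3n}{2k}$ and all others of size $\frac nk$. Split each large blob in half, and add all arcs from its first half to its second half. A cycle winding $j$ times around $\CC{k-1}$ has length between $j(k-1)$ and $j(k+1)$. This is at most $\ell-1$ for $j\le(k-3)/2$ and at least $\ell+1$ for $j\ge(k-1)/2$, so there is no $\CC{\ell}$. Choosing a vertex from each small blob and from three of the four halves gives a $k$-cycle. We obtain $\frac{27}{16}(n/k)^k+o(n^k)$ copies, which is more than \eqref{eq:formula} allows.

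\paragraph{Part \textit{b}).}
Here $d\ge4$, so $\gamma/k\le4^{-k}$. Apply Lemma~\ref{lem:detour} with $m=3$ and the number $a\in\{\ell+1,\ell+2,\ell+3\}$ congruent to $k$ modulo $3$. The resulting coefficient of $n^k$ exceeds $4^{-k}$, because
\[
(a-1)\ln(ek/3)\le\tfrac32\ell\ln k\le k/4<k\ln(4/3).
\]

\paragraph{Part \textit{c}).}
Let $Q$ be a power of the prime $P$, and put $\lambda=\ln(2k/Q)$. Then $\ln2\le\lambda\le\ln k$ and $k/\lambda>Q$. By the prime number theorem, the product of the primes in $[Q/16,Q/8]$ is at least $e^{Q/20}$ for large $Q$. So, if $C\ge768$ is large enough, one of these primes, say $m\ge3$, does not divide $k$. Since $m<k/(8\lambda)$, we can choose $a\equiv k\pmod m$ with
\[
\frac{k}{8\lambda}\le a\le\frac k{4\lambda}.
\]
Then $3\le a<k$ and $\frac{ma}{6k}\ge\frac{Q}{768\lambda}\ge1$. Let $\theta=\lceil P/2\rceil/P\in[\frac12,\frac23]$, and choose an integer $i$ with $\frac{ma}{6k}\le i-\theta m\le\frac{ma}{3k}$. Note that $m/2<i<m$. We take
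\[
\ell=(i-\theta m)k=\frac kP\bigl(iP-\lceil P/2\rceil m\bigr),
\]
so that $\frac{Qk}{768\lambda}\le\frac{ma}6\le\ell\le\frac{ma}3$.

The factor $iP-\lceil P/2\rceil m$ is not divisible by $P$. Hence a divisor of $k$ fails to divide $\ell$ exactly when it is a multiple of $Q$. So the pair $(k,\ell)$ is cyclic and $d=Q$. Moreover, $\ell\equiv ik\equiv ia\pmod m$ and $\gcd(a,m)=1$. A representation of $\ell$ by $m$ and $a$ would therefore use at least $i>m/2$ copies of $a$, which is impossible as $\ell\le ma/3$. Thus Lemma~\ref{lem:detour} applies. Finally, $\ln(ek/m)\le\lambda+\ln(8e)<6\lambda$, and so
\[
(a-1)\ln(ek/m)<\tfrac32k<k\ln8\le k\ln(Q/m).
\]
The coefficient of $n^k$ given by the lemma therefore exceeds $Q^{-k}$.
\end{proof}

Let $\ell_0(k)$ be the least integer $L\ge3$ such that \eqref{eq:formula} holds for all $\ell\ge L$ not divisible by $k$.

\begin{cor}\label{cor:threshold}
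For every prime $k\ge5$ we have $\ell_0(k)=(k-1)^2/2$. If the largest prime power $Q$ dividing $k$ is at least $C\ln k$, then, with absolute implied constants,
\[
\ell_0(k)=\Theta\left(\frac{Qk}{\ln(2k/Q)}\right).
\]
\end{cor}

\begin{proof}
The first statement combines parts \textit{a}) of Theorems~\ref{thm:main} and~\ref{thm:sharp}. For a cyclic pair, either $d\in\{3,4\}$ or $d$ is the least divisor of $k$ not dividing $\ell$. In both cases $d$ is a prime power. Hence $q\le\max\{Q,5\}=Q$ for every $\ell$. As $q/\ln(2k/q)$ increases with $q$, the second statement follows from parts \textit{c}) of the two theorems.
\end{proof}

The integers $k$ with $Q<C\ln k$ have all their prime factors below $C\ln k$, so they form a set of density zero.

\section{Directed graphs}\label{sec:directed}

When digons are allowed, a blow-up of $\CC{2}$ becomes available and the random construction is no longer needed. The following theorem was proved in \cite[Theorem 36]{main} for $\ell\ge2(k-1)^2$.

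\begin{theorem}\label{thm:directed}
Let $k,\ell\ge3$ and $k\nmid\ell$, and let $q$ be the least divisor of $k$ that does not divide $\ell$. If one of the conditions \textit{a}\textnormal{)}--\textit{c}\textnormal{)} of Theorem~\ref{thm:main} holds with this $q$, then the largest number of copies of $\CC{k}$ in an $n$-vertex digraph with no $\CC{\ell}$ is $\frac nk\left(\frac nq\right)^{k-1}+o(n^k)$.
\end{theorem}

\begin{proof}
A balanced blow-up of $\CC{q}$ gives the lower bound. Suppose that the upper bound fails. The symmetrization from Lemma~\ref{lem:reduction} gives a weighted digraph $(R,x)$ with no closed $\ell$-walk that satisfies (i) and (ii). If its period $p$ did not divide $\ell$, we would have $p\ge q$, and \eqref{eq:period} would contradict (ii). So $(R,x)$ is $(k,\ell,q)$-critical. If $q=k$, then every proper divisor of $k$ divides $\ell$. Lemmas~\ref{lem:quadratic}, \ref{lem:linear} and~\ref{lem:sublinear} therefore give a contradiction, except under condition \textit{a}) with $k\in\{3,4\}$.

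In this last case $\ell>k$. Suppose that a vertex $v$ lies on a digon. Then $2\in S_v$, so $\ell$ is odd. If $k=3$, then $3\in S_v$. If $k=4$, then Lemma~\ref{lem:residues}\textit{b}) with $g=2$ gives an odd element of $S_v$ that is at most $5$. Either way $\ell\in S_v$, which is impossible. Hence $R$ is an oriented graph, and Theorem~\ref{thm:main} applied to its blow-ups gives $T(R,x)\le k^{1-k}\le q^{1-k}$, contradicting (ii).
\end{proof}

\section{Concluding remarks}

\paragraph{Other forbidden orientations.}
Let $F$ be an oriented cycle whose numbers of forward and backward arcs differ by $\ell\ge3$. It is observed in \cite[Section 6]{main} that $\ex(n,\CC{k},F)\le\ex(n,\CC{k},\CC{\ell})+o(n^k)$, and that the constructions behind \eqref{eq:formula} contain no $F$. So Theorem~\ref{thm:main} remains true when $F$ is forbidden in place of $\CC{\ell}$.

\paragraph{Blow-ups of the triangle.}
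We have not optimized the constant $2000$, and we do not determine $\ell_0(k)$ exactly for general composite $k$. The construction in Lemma~\ref{lem:detour} beats a blow-up of $\CC{d}$ by using a shorter cycle, and for $d=3$ no such cycle is available in an oriented graph. This suggests the following problem.

\begin{question}
Is there an absolute constant $L$ such that \eqref{eq:formula} holds whenever $3\mid k$, $3\nmid\ell$ and $\ell\ge L$?
\end{question}

\end{document}
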